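# ADAPTIVE HYPERCHAOS SYNCHRONIZATION OF EXTERNAL-CAVITY LASER DIODES FROM THE INTENSITY ALONE

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

An adaptive coupling is given for two Lang–Kobayashi lasers when all eight parameters of the master, including its delay, are unknown. We prove that two different lasers can emit the same intensity only if that intensity is periodic or obeys an algebraic ordinary differential equation of order at most 172. For sufficiently high-dimensional chaos, the intensity alone therefore yields global synchronization of amplitude, phase (up to a constant) and carrier number, with convergent parameter estimates and vanishing coupling. If the optical field is transmitted, the order 172 drops to 5. If the carrier number is also transmitted, only periodic and monotone motions are excepted.

## 1. INTRODUCTION

Since the work of Pecora and Carroll [1], chaos synchronization has been studied as a basis for private communication. Laser diodes with optical feedback, described by the Lang–Kobayashi equations [2], are attractive transmitters because their chaos is high-dimensional. Numerical work finds Lyapunov dimensions above 150, growing with the delay [3,4].

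Shahverdiev and Shore [5] synchronized the field amplitudes of two such lasers by a coupling that cancels the nonlinear terms, and estimated an unknown gain on-line. Their coupling requires the amplitude, phase and carrier number of the master, and its delay and feedback parameters must be known. Their Lyapunov argument does not give convergence of the phases or of the gain estimate.

Unknown delays have since been treated by adaptive synchronization [6,7], by adaptive identifiers that assume persistent excitation and a finite list of possible delays [8], and by numerical fitting [9]. Algebraic identifiability tests for delay systems are also available [10,11]. These tests concern generic trajectories or suitable inputs. An autonomous laser has no input, and its attractor is a thin subset of an infinite-dimensional phase space. For lasers, it has been found that the delay can disappear from standard statistics of the intensity [12] while remaining visible in the phase [13]. We know of no theorem stating when the intensity on an attractor determines the delay and the other parameters.

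In this paper we prove such a theorem for individual trajectories, and use it to synchronize the lasers. The cancellation coupling is taken from [5], and fitting a model to the whole record is the full-information estimation of control theory [14]. Differentials are a standard tool in identifiability [10,11]. What is new is the identifiability theorem of Section 3 and the global convergence that follows from it.

## 2. ADAPTIVE COUPLING FROM A MEASURED SIGNAL

Let $E,\Phi,n$ be the amplitude, phase and carrier number. Put $A=Ee^{i\Phi}$, $I=|A|^2$ and $N=Gn$. The laser equations of [5] become

$$A'=aNA+\kappa A(t-\tau),\qquad N'=P-\gamma N-G(\Gamma+N)I, \tag{1}$$

with $a=(1+i\alpha)/2$ and $\kappa=ke^{-i\omega_0\tau}$. Here $G$ is the differential gain, $\alpha$ the linewidth enhancement factor, $\gamma$ and $\Gamma$ the carrier and cavity decay rates, $k$ the feedback rate, and $P/G$ the pump above threshold.

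The vector $\theta=(G,\alpha,\gamma,\Gamma,P,\kappa,\tau)$ has eight real components. We always assume that $G,\alpha,\gamma,\Gamma,k,\tau$ and $Q=P+\gamma\Gamma$ are positive. A solution defined and bounded on the whole real line is called *complete*. Constant functions count as periodic.

Three elementary facts will be used.

**(F1)** The gain $g=\Gamma+N$ obeys $g'=Q-(\gamma+GI)g$. Hence $|g(t)|\le\max(|g(0)|,Q/\gamma)$, and solutions exist for all $t\ge0$. They are all bounded in the physical range $2k<\Gamma$. Indeed, for small $\mu>0$ the functional $V=g+GI+Gk\int_{t-\tau}^te^{\mu(s-t+\tau)}I(s)\,ds$ satisfies $V'\le\text{const}-\mu V$.

**(F2)** A solution bounded on a half-line $(-\infty,b]$ is real-analytic there [15]. This holds because a delay does not increase the supremum over the half-line, so the derivatives are majorized by those of a polynomial ordinary differential equation.

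**(F3)** On a complete solution, $N$ is the unique bounded solution of the carrier equation for the given $I$. Conversely $N$ determines $I$, since $g\not\equiv0$. So $I$ and $N$ have the same periods.

We consider three transmitted signals $h$. Let $\operatorname{ord}I$ be the transcendence degree of $\mathbb C(I,I',I'',\dots)$ over $\mathbb C$. It is the least order of an algebraic differential equation with constant coefficients satisfied by $I$, and is infinite if there is none.

| Channel | Signal $h$ | A complete solution is called *informative* if |
|---|---|---|
| (a) | $I$ | $I$ is not periodic and $\operatorname{ord}I>172$ |
| (b) | $A$ | $I$ is not periodic and $\operatorname{ord}I>5$ |
| (c) | $(A,n)$ | $n$ is neither periodic nor monotone |

Channel (c) carries the information used in [5]. The conditions in (a) and (b) have a geometric test. If $\operatorname{ord}I\le d$, then for every $s$ the curve $(I,I',\dots,I^{(s)})$ lies in a real algebraic set of dimension at most $d$. So a dense orbit of an attractor is informative whenever the attractor, reconstructed in these coordinates, has Hausdorff dimension greater than 172 or 5, respectively.

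The receiver knows a compact set $\Theta$ containing $\theta$ and a bound $N_*\ge|N_M(0)|$, where the subscript $M$ denotes the master. Let $\bar\tau$ be the largest delay in $\Theta$. The receiver records a signal $y(t)$ that differs from $h_M(t)$ by at most a known amount $\delta\ge0$.

At each time $m=1,2,\dots$ it selects $\theta^m\in\Theta$ and a solution $(A^m,N^m)$ of (1) with these parameters, with continuous initial history and $|N^m(0)|\le N_*$, whose signal $h^m$ satisfies

$$\sup_{0\le t\le m}|h^m(t)-y(t)|<\delta+1/m. \tag{2}$$

The data satisfying (2) form a relatively open set that contains the master's own data. A search through a countable dense list therefore terminates. In channel (a), $A^m$ is then multiplied by the constant phase factor that brings it uniformly closest to $A^{m-1}$ on $[m-\bar\tau,m]$.

For $m\le t<m+1$ the slave (subscript $S$) runs with the parameters $\theta^m$:

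$$A_S'=a^mN_SA_S+\kappa^mA_S(t-\tau^m)+W,\qquad N_S'=P^m-\gamma^mN_S-G^m(\Gamma^m+N_S)|A_S|^2. \tag{3}$$

The coupling function, with any fixed $K_W>0$, is

$$W=K_W(A^m-A_S)+a^m(N^mA^m-N_SA_S)+\kappa^m\big[A^m(t-\tau^m)-A_S(t-\tau^m)\big]. \tag{4}$$

The synchronization error is

$$D(t)=\min_\chi\ \sup_{t-\bar\tau\le s\le t}|A_S(s)-e^{i\chi}A_M(s)|+|N_S(t)-N_M(t)|.$$

In channels (b) and (c), only $\chi=0$ is allowed, here and below.

**Theorem 1.** *Let the master be a bounded solution whose $\omega$-limit set contains an informative solution. For every $\varepsilon>0$ there is $\delta_0>0$ such that, for $\delta\le\delta_0$, for all initial data of the slave and all selections satisfying (2),*

$$\limsup_{t\to\infty}\big(|\theta^{\lfloor t\rfloor}-\theta|+D(t)+|W(t)|\big)\le\varepsilon .$$

*In particular, all three terms tend to zero when $\delta=0$.*

The proof is given in Section 4.

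## 3. IDENTIFICATION OF THE UNKNOWN PARAMETERS

**Theorem 2.** *Let $(A,N)$ and $(\tilde A,\tilde N)$ be complete solutions with parameters $\theta$ and $\tilde\theta$ that produce the same signal in one of the channels. If the first solution is informative, then $\tilde\theta=\theta$, $\tilde N=N$ and $\tilde A=e^{i\chi}A$ for a constant $\chi$.*

Periodic motion must be excepted in every channel. If $A(t+T)=e^{i\beta}A(t)$, then the same solution occurs with $(\tau+T,\kappa e^{i\beta})$ in place of $(\tau,\kappa)$ [16].

### 3.1. Relations common to the three channels

Write $\sigma f(t)=f(t-\tau)$ and $\rho f(t)=f(t-\tilde\tau)$. By (F2), all functions below belong to the field $\mathbb F$ of quotients of real-analytic functions. Thus a product vanishes identically only if a factor does. In every channel the two solutions share a non-periodic intensity $I$.

We first note that

$$\kappa\,\sigma A=\tilde\kappa\,\rho A\quad\Longrightarrow\quad \tau=\tilde\tau,\ \ \kappa=\tilde\kappa. \tag{5}$$

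Indeed, taking suprema gives $k=\tilde k$. Then $\sigma I=\rho I$, so $\tau=\tilde\tau$ and hence $\kappa=\tilde\kappa$.

Put $p=\kappa\,\sigma A/A$, $q=\bar p$ and $L=A'/A=aN+p$. Then $p'/p=\sigma L-L$, and

$$I'=(N+p+q)I,\qquad k^2\sigma I=pqI,\qquad \sigma p=p'/p+p-a(\sigma N-N). \tag{6}$$

The same relations hold for $\tilde p=\tilde\kappa\,\rho\tilde A/\tilde A$, with tildes and with $\rho$ in place of $\sigma$.

We have $p\ne q$. Otherwise the last relation in (6) and its conjugate would give $\alpha(\sigma N-N)=0$, making $I$ periodic. Likewise $\tilde p\neq\tilde q$.

Since $L$ and $\tilde L$ both have real part $I'/2I$, the difference $\psi=\tilde L-L$ is purely imaginary. Define

$$w=\tilde p-p=\psi+aN-\tilde a\tilde N,$$

$$Y=\psi-\rho\psi-a(\rho N-N),\qquad \tilde Y=\sigma\psi-\psi-\tilde a(\sigma\tilde N-\tilde N).$$

**Lemma 1.** *If*

$$\tilde p\cdot\rho p=p\cdot\sigma\tilde p, \tag{7}$$

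*then $(\sigma-1)(\rho-1)\psi=0$ and*

$$w'+wY+p\,(Y-\tilde Y)=0. \tag{8}$$

*Proof.* The first claim is the logarithmic derivative of (7). For the second, $\rho L=\tilde L+\tilde p'/\tilde p-\rho\psi$ gives $\rho p=\tilde p'/\tilde p+p+Y$. Similarly $\sigma\tilde p=p'/p+\tilde p+\tilde Y$. Substituting these in (7) gives (8). ∎

### 3.2. Field and carrier number transmitted

Write $\Delta$ for the difference between the two values of a parameter. Subtracting the two equations for $n$ gives

$$\Delta(P/G)-n\,\Delta\gamma-(\Delta\Gamma+n\,\Delta G)I=0.$$

If $(\Delta\Gamma,\Delta G)\ne0$, then $I$, and hence $n'$, is a rational function of $n$. This is impossible near a strict extremum of $n$, where $n$ takes each nearby value twice with opposite slopes. So $\Gamma$ and $G$ agree. Since $n$ is not constant, $\gamma$ and $P$ agree too, and $\tilde N=N$.

Suppose $a\ne\tilde a$. Eliminating $N$ between the two field equations gives

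$$(\tilde a-a)A'=\tilde a\kappa\,\sigma A-a\tilde\kappa\,\rho A.$$

This constant-coefficient equation admits only finitely many real frequencies. The bounded function $A$ is therefore a finite trigonometric sum. Let its extreme frequencies be $\Omega_-\le\Omega_+$.

The function $X=gA=(A'-\kappa\sigma A)/a+\Gamma A$ is a nonzero trigonometric sum whose extreme frequencies $\xi_-\le\xi_+$ lie in $[\Omega_-,\Omega_+]$. Multiplying the carrier equation by $A^2$ gives

$$X'A-XA'+\gamma XA-QA^2=-GX\bar AA^2 .$$

The left side has frequencies in $[2\Omega_-,2\Omega_+]$. The right side contains the frequencies $\xi_++2\Omega_+-\Omega_-$ and $\xi_-+2\Omega_--\Omega_+$. Hence $\Omega_+\le\xi_-\le\xi_+\le\Omega_-$, so $I$ is constant, a contradiction.

Thus $a=\tilde a$. The field equations now give $\kappa\sigma A=\tilde\kappa\rho A$, and (5) completes case (c).

### 3.3. Field transmitted

Now $\tilde A=A$, so $\psi=0$ and (7) holds.

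Suppose $Y\ne\tilde Y$. Then (8) expresses $p$ rationally in the five real functions $I,N,\tilde N,\rho N,\sigma\tilde N$. The same is then true of $q,\tilde p,\tilde q$, and by (6) of $I',\sigma I,\rho I$. By the carrier equations, the field generated by these five functions is closed under differentiation. So $\operatorname{ord}I\le5$, a contradiction.

Hence $Y=\tilde Y$. Taking real parts gives $\rho N-N=\sigma\tilde N-\tilde N$. This function is nonzero, so $a=\tilde a$. Equation (8) becomes

$$(N-\tilde N)'=a(N-\tilde N)(\rho N-N),$$

and its imaginary part gives $\tilde N=N$. Thus $w=0$, and (5) applies.

Finally, subtracting the carrier equations gives

$$\Delta P-N\Delta\gamma-\big(\Delta(G\Gamma)+N\Delta G\big)I=0.$$

If the coefficient of $I$ were nonzero, $I$ and $N'$ would be rational in $N$, giving $\operatorname{ord}I\le1$. So $G$ and $\Gamma$ agree, and then so do $\gamma$ and $P$. This completes case (b).

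### 3.4. Intensity alone transmitted

Here (7) is no longer automatic and must be proved. We do so by comparing the highest-order terms of the two systems on the lattice of delayed times.

Write $f_{ij}=\sigma^i\rho^jf$ for $i,j\ge0$. Assign *level* $i+j$ to $I_{ij},N_{ij},\tilde N_{ij}$, and level $i+j+1$ to $p_{ij},q_{ij},\tilde p_{ij},\tilde q_{ij}$. Let $F_\ell$ be the field generated over $\mathbb C$ by the quantities of level at most $\ell$, with $F_{-1}=\mathbb C$. By (1) and (6), differentiation, $\sigma$ and $\rho$ map $F_\ell$ into $F_{\ell+1}$. Complex conjugation preserves $F_\ell$. No assumption on the ratio $\tau/\tilde\tau$ is needed.

For $f\in F_\ell$, define its *symbol* $[f]$ at level $\ell$ as the class of the Kähler differential $df$, taken in $\mathbb F$ over $\mathbb C$, modulo the $\mathbb F$-span of $dF_{\ell-1}$. Symbols obey the chain rule. In characteristic zero, elements of $F_\ell$ are algebraically independent over $F_{\ell-1}$ exactly when their symbols are linearly independent [17, Theorem 16.14].

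Differentiation induces an $\mathbb F$-linear map $\partial[f]=[f']$ from symbols of level $\ell$ to symbols of level $\ell+1$. The shifts and conjugation induce semilinear maps that commute with $\partial$.

**Step 1. The symbol spaces have dimension at most four.** At any lattice site, (6) gives

$$\partial[I]=I([p]+[q]),\qquad [\sigma I]=\sigma I\Big(\frac{[p]}p+\frac{[q]}q\Big),\qquad [\sigma p]=\frac{\partial[p]}p,\qquad [\sigma q]=\frac{\partial[q]}q . \tag{9}$$

The same relations hold with tildes and $\rho$.

For $i+j\le\ell$ put $x^\ell_{ij}=\partial^{\ell-i-j}[I_{ij}]$. Let $S_\ell$ be the span of this triangular array, and let $r_\ell=\dim S_\ell$.

Since $p\ne q$, the first two relations in (9) show that $x^\ell_{ij}$ and $x^\ell_{i+1,j}$ span the same space as $\partial^{\ell-1-i-j}[p_{ij}]$ and $\partial^{\ell-1-i-j}[q_{ij}]$. By the last two relations, this space does not depend on $i$. So two neighbouring entries of a row span the whole row. The same holds for columns, by the tilde relations. Also, $S_\ell$ contains the symbols of all $p,q,\tilde p,\tilde q$ of level $\ell$.

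It follows that any $2\times2$ block in the array spans $S_\ell$. The block spans its two rows, hence columns 0 and 1, and hence every row. Using the corner block, we obtain $\partial S_\ell=S_{\ell+1}$ for $\ell\ge2$, and

$$r_0\le1,\qquad r_1\le3,\qquad 4\ge r_2\ge r_3\ge\cdots .$$

**Step 2. The symbols do not vanish.** Suppose $r_{11}=0$. Then all $p,q,\tilde p,\tilde q$ of level 11 are algebraic over $F_{10}$. These are the only new quantities that appear when $F_{10}$ is differentiated. The algebraic closure of $F_{10}$ in $\mathbb F$ is therefore a differential field containing $I$.

There are 66 sites with $i+j\le10$, each carrying one $N$ and one $\tilde N$. Hence

$$\operatorname{ord}I\le r_0+\dots+r_{10}+2\cdot66\le 40+132=172,$$

contrary to hypothesis. So $r_{11}>0$.

If $x^\ell_{ij}=0$, then shifting and differentiating shows that the block with corner $(i,j)$ vanishes at level $\ell+2$, so $r_{\ell+2}=0$. If $\partial^s[p_{ij}]=0$, then conjugation and (9) give $\partial^{s+1}[I_{ij}]=0$, and likewise for $\tilde p$. Therefore

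$$\partial^s[I_{ij}],\quad \partial^s[p_{ij}],\quad \partial^s[\tilde p_{ij}]\quad\text{are nonzero whenever their level is at most }9. \tag{10}$$

**Step 3. Proof of (7).** The five numbers $r_3\ge\dots\ge r_7$ lie in $\{1,2,3,4\}$. So $r_\ell=r_{\ell+1}$ for some $3\le\ell\le6$, and $\partial:S_\ell\to S_{\ell+1}$ is bijective.

Choose $z_1,\dots,z_r\in F_\ell$ whose symbols form a basis of $S_\ell$. Then $z_1',\dots,z_r'$ are algebraically independent over $F_\ell$. Any $f\in F_\ell$ with $[f]\in S_\ell$ is algebraic over $F_{\ell-1}(z_1,\dots,z_r)$. Differentiating its minimal equation shows that $f'$ is a polynomial of degree at most one in $z_1',\dots,z_r'$, with coefficients in $F_\ell$.

Take $(i,j)=(\ell-1,2)$, so that $i,j\ge2$. Put $u=p_{i-1,j}$ and $v=\tilde p_{i,j-1}$. Apply the last relation in (6) to $p_{i-2,j}$ and $\tilde p_{i,j-2}$, which have level $\ell$. It shows that $u,\bar u,v,\bar v$ are also polynomials of this kind. By (10), each has degree exactly one.

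Computing $I_{ij}$ from each of the two lasers gives

$$k^{-2}I_{i-1,j}\,u\bar u=\tilde k^{-2}I_{i,j-1}\,v\bar v .$$

The factors $I_{i-1,j}$ and $I_{i,j-1}$ lie in $F_\ell$. Unique factorization in $F_\ell[z_1',\dots,z_r']$ now gives $u/v\in F_\ell$ or $u/\bar v\in F_\ell$.

In the second case, replace the second solution by its complex conjugate. This changes the sign of $\tilde\alpha$, conjugates $\tilde\kappa$ and exchanges $\tilde p$ with $\tilde q$. The fields $F_\ell$ are unchanged, and Section 3.1 used only $\tilde\alpha\ne0$. We may thus assume $u/v\in F_\ell$.

Define

$$Z_{ij}=\frac{[p_{i-1,j}]}{p_{i-1,j}},\qquad \tilde Z_{ij}=\frac{[\tilde p_{i,j-1}]}{\tilde p_{i,j-1}}.$$

We have shown that $Z=\tilde Z$ at $(i,j)$. By shifting, the same holds at $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$. By (9), $Z_{i+1,j}=\partial Z_{ij}/p_{ij}$ and $\tilde Z_{i,j+1}=\partial\tilde Z_{ij}/\tilde p_{ij}$. Following the two routes to the opposite corner gives

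$$\frac{\partial^2Z_{ij}}{\tilde p_{ij}\,p_{i,j+1}}=Z_{i+1,j+1}=\frac{\partial^2Z_{ij}}{p_{ij}\,\tilde p_{i+1,j}}.$$

The numerator has level $\ell+3\le9$, so it is nonzero by (10). This proves (7) at one site, and hence as an identity in $t$.

**Step 4. The parameters agree.** By Lemma 1,

$$\psi_{ij}=\psi_{i0}+\psi_{0j}-\psi_{00}\in F_{\max(i,j)+1}.$$

Thus $\psi$ has low level at sites away from the axes. We work at the site $(3,3)$ and omit its indices. There $\psi\in F_4$ and $\sigma\psi,\rho\psi\in F_5$.

The carrier equations contain no derivative of $I$, so

$$w,w'\in F_6,\qquad p,\,w'',\,Y,\,Y',\,\tilde Y,\,\tilde Y'\in F_7.$$

At level 8 they give

$$[Y'']=aH,\qquad [\tilde Y'']=\tilde a\tilde H,\qquad [w''']=-(aGg-\tilde a\tilde G\tilde g)\,x^8_{33},$$

where $H=G\,(\rho g)\,x^8_{34}$ and $\tilde H=\tilde G\,(\sigma\tilde g)\,x^8_{43}$. Both $H$ and $\tilde H$ are fixed by conjugation, and both are nonzero by (10).

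Differentiate (8) once and take the symbol at level 8. The result is $(Y-\tilde Y)\,\partial[p]=0$. Hence

$$Y=\tilde Y,\qquad w'+wY=0. \tag{11}$$

Differentiating the first identity twice gives $aH=\tilde a\tilde H$. Adding the conjugate equation gives $H=\tilde H$, and so $a=\tilde a$. Since the original $\alpha$ and $\tilde\alpha$ are both positive, no conjugation took place in Step 3.

Differentiating the second identity in (11) twice gives

$$wH=(Gg-\tilde G\tilde g)\,x^8_{33}. \tag{12}$$

The right side is fixed by conjugation, so $w$ is real. This means $2\psi+i\alpha(N-\tilde N)=0$.

Differentiate this relation twice and take the symbol at level 7. Since $\psi''\in F_6$, we obtain $(Gg-\tilde G\tilde g)\,x^7_{33}=0$. So $Gg=\tilde G\tilde g$, and (12) gives $w=0$.

The real and imaginary parts of $w=0$ give $\tilde N=N$ and $\psi=0$. Thus $\tilde A=e^{i\chi}A$. Now $\tilde p=p$ and (5) give $\tilde\tau=\tau$ and $\tilde\kappa=\kappa$. Since $N$ is not constant, $G(\Gamma+N)=\tilde G(\tilde\Gamma+N)$ identifies $G$ and $\Gamma$. The carrier equation then identifies $\gamma$ and $P$. This completes the proof of Theorem 2. ∎

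## 4. CONVERGENCE OF THE ADAPTIVE SCHEME

A chaotic master also passes close to periodic orbits and external cavity modes, to which Theorem 2 does not apply. The following lemma covers these passages once the parameters are known. By a *mode* we mean a solution with $A=\sqrt I\,e^{i(\Omega t+\chi)}$ and constant $I>0$ and $N$.

**Lemma 2.** *Two complete solutions with the same parameters and the same intensity either agree up to a constant phase or are both modes. Up to phase, there are finitely many modes.*

*Proof.* By (F3), $\tilde N=N$, and we may assume $I\not\equiv0$. By (6), $p$ and $\tilde p$ have the same real part and modulus. So $\tilde p=p$ or $\tilde p=q$. In the first case $\tilde L=L$, and the solutions agree up to phase.

In the second case, $q$ satisfies the last relation in (6) with both $a$ and $\bar a$. Hence $\sigma N=N$, and so $\sigma I=I$. It follows that $|p|=k$, that $\sigma p$ equals $p$ or $q$, and that $p'/p=\sigma p-p$.

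If $\sigma p=p$, then $p$ is constant. If $\sigma p=q$, then $p=ke^{i\vartheta}$ is $2\tau$-periodic and $\vartheta'=-2k\sin\vartheta$, so again $p$ is constant.

Thus $(I,N)$ is a periodic solution of a planar system in $I>0$. After division by $I$, the vector field of this system has divergence $-(\gamma+GI)/I<0$. By Dulac's criterion $I$ and $N$ are constant, so both solutions are modes.

For a mode, $p=\kappa e^{-i\Omega\tau}$ and $\Omega=\operatorname{Im}p-\alpha\operatorname{Re}p$. This analytic equation has finitely many real roots. Each root determines $N=-2\operatorname{Re}p$ and then $I$. ∎

**Proof of Theorem 1.** Take any sequences $\delta_\nu\to0$ and $m_\nu\to\infty$, any selections satisfying (2) with these values, and any times $t_\nu\le m_\nu$ tending to infinity. Translate the master and the selected solutions by $t_\nu$.

By (2), (F1) and Gronwall's inequality, the translates are uniformly bounded and equicontinuous on compact sets. A subsequence converges to a *limit pair*. This consists of a complete solution in the master's $\omega$-limit set and a solution with parameters $\lim\theta^{m_\nu}$ that is bounded on every half-line $(-\infty,b]$. Their signals agree for $t\le0$, and hence for all $t$ by (F2). In particular, the second solution is also complete.

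We can choose $t_\nu=t_\nu^*$ so that the first solution is informative. Theorem 2 then shows that every limit point of $\theta^{m_\nu}$ equals $\theta$. Hence $\theta^m\to\theta$ as $m\to\infty$ and $\delta\to0$, uniformly over the selections.

Next define the continuous function

$$d_m(t)=\min_\chi\ \sup_{t-\bar\tau\le s\le t+1}\big(|A^m(s)-e^{i\chi}A_M(s)|+|N^m(s)-N_M(s)|\big).$$

We claim that $d_m(m)\to0$ in the same uniform sense. Suppose instead that $d_{m_\nu}(m_\nu)\ge\eta>0$ along some sequence. By Theorem 2, $d_{m_\nu}(t^*_\nu)\to0$. So for each $\eta'\in(0,\eta)$ there are intermediate times at which $d_{m_\nu}=\eta'$. These times yield a limit pair with equal parameters and distance exactly $\eta'$.

In channels (b) and (c), every such pair has distance zero by (F3). In channel (a), Lemma 2 allows only finitely many distances. Either way we have a contradiction, and the claim follows.

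Now fix a small $\eta>0$. Take $\delta$ so small that $|\theta^m-\theta|\le\eta$ and $d_m(m)\le\eta$ for all large $m$. After the phase adjustment of Section 2, consecutive selections differ by at most $2\eta$ in each of $A$ and $N$ on $[m-\bar\tau,m]$.

By (3) and (4), the error $e=A_S-A^m$ obeys $e'=-K_We$ between updates. It jumps by at most $2\eta$ at each update. Hence

$$\limsup_{t\to\infty}|e|\le\frac{2\eta}{1-e^{-K_W}}.$$

The carrier error $f=N_S-N^m$ also has jumps of at most $2\eta$. Between updates it satisfies

$$f'=-(\gamma^m+G^m|A_S|^2)f-G^m(\Gamma^m+N^m)\big(|A_S|^2-|A^m|^2\big).$$

So $\limsup|f|=O(\eta)$.

An interval of length $\bar\tau$ contains at most $\bar\tau+1$ updates. Therefore $A_S-A^m=O(\eta)$ throughout $[t-\bar\tau,t]$ for large $t$, where $m=\lfloor t\rfloor$. It follows that $D$ and $W$ are eventually $O(\eta)$. The constants depend only on $\Theta$, $N_*$, $K_W$ and the master. Choosing $\eta$ small proves the theorem. ∎

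For practical purposes, the main feature of channel (a) is that the receiver needs only a photodiode, and the record is never differentiated. Since $W\to0$, the slave ends up as an almost free-running copy of the master. The result also bears on security. In the Lang–Kobayashi model, suppressing the delay signature in correlation functions [12] does not remove the delay, or any other parameter, from an informative intensity.

The result has limitations. Selection (2) is a global search, and we give no bound on its cost, on the rate of convergence or on $\delta_0$. The coupling (4) acts on the complex field, not only on the amplitude. The orders 172 and 5 are sufficient bounds and are probably far from optimal. We have not proved that they are exceeded at any particular parameter values. The computations in [3,4] suggest that they are exceeded for long cavities, but those are numerical evidence only. In channel (c) no condition on the order is needed.

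## 5. CONCLUSION

We have shown that the intensity of a laser diode with optical feedback determines all eight parameters, the carrier number and the optical phase up to a constant, unless it is periodic or satisfies an algebraic differential equation of order at most 172. When the master's limit set contains a solution outside these exceptions, a slave driven by this single real signal synchronizes from every initial state, learns the delay and the remaining parameters, and needs a coupling that tends to zero. With the signals used in [5], the same conclusion holds as soon as the limit set contains a motion that is neither periodic nor monotone.

## REFERENCES

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. 64, 821 (1990).

[2] R. Lang and K. Kobayashi, IEEE J. Quantum Electron. 16, 347 (1980).

[3] V. Ahlers, U. Parlitz and W. Lauterborn, Phys. Rev. E 58, 7208 (1998).

[4] R. Vicente, J. Daudén, P. Colet and R. Toral, IEEE J. Quantum Electron. 41, 541 (2005).

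[5] E. M. Shahverdiev and K. A. Shore, arXiv:nlin/0203037 (2002).

[6] F. Sorrentino, arXiv:0912.4902 (2009).

[7] Z. Sun and X. Yang, Math. Probl. Eng. 2010, 105309 (2010).

[8] I. Furtat and Y. Orlov, "Adaptive identification of nonlinear time-delay systems using output measurements", arXiv:2005.01943 (2020).

[9] J. Schumann-Bischoff, S. Luther and U. Parlitz, "Nonlinear system identification employing automatic differentiation", arXiv:1507.02543.

[10] J. Zhang, X. Xia and C. H. Moog, IEEE Trans. Automat. Control 51, 371 (2006).

[11] M. Anguelova and B. Wennberg, Automatica 44, 1373 (2008).

[12] D. Rontani, A. Locquet, M. Sciamanna and D. S. Citrin, Opt. Lett. 32, 2960 (2007).

[13] R. M. Nguimdo, M. C. Soriano and P. Colet, Opt. Lett. 36, 4332 (2011).

[14] J. B. Rawlings and L. Ji, J. Process Control 22, 1439 (2012).

[15] R. D. Nussbaum, Michigan Math. J. 20, 249 (1973).

[16] S. Yanchuk and P. Perlikowski, Phys. Rev. E 79, 046221 (2009).

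[17] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry* (Springer, 1995).
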